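\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{The maximum number of copies of a long path in an outerplanar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every sufficiently large $k$, we find the asymptotic maximum number of paths of length $k$ in an $n$-vertex outerplanar graph. This settles a problem studied by Matolcsi and Nagy for all but finitely many lengths.
\end{abstract}

\section{Introduction}
How many copies of a fixed graph $H$ can an $n$-vertex graph from a sparse class contain? For planar graphs this question goes back to Hakimi and Schmeichel~\cite{HS} and Alon and Caro~\cite{AC}. Huynh, Joret and Wood~\cite{HJW} found the order of magnitude for every $H$. Cox and Martin~\cite{CM} expressed several of the leading constants through weighted optimization problems, and the constant is now known for even cycles~\cite{Lv}, odd cycles~\cite{LW2} and paths of even length~\cite{LW1}.

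The outerplanar version was taken up by Matolcsi and Nagy~\cite{MN}, who solved it asymptotically for cycles. For paths of length $k$, that is, with $k$ edges, they showed that the maximum is quadratic in $n$ with a coefficient growing like $4^{k+o(k)}$. Gy\H{o}ri, Paulos and Xiao~\cite{GPX} treated $k=3$ exactly and $k=4$ asymptotically. Recently Wang, Gy\H{o}ri, Tompkins and Zhao~\cite{WGTZ} studied induced paths.

To our knowledge, the leading constant has not been determined for any $k\ge5$. We determine it for all large $k$. Define the power series
\[
C=\frac{1-\sqrt{1-4z}}2,\quad F=\frac{z(1+z)}{1-z},\quad Y=C+C^2,\quad Y_r=Y^2+C^r(1-C^2-2C^3-rzC),
\]
and let
\[
c_k=\frac12\,\max_{r\in\{1,\dots,k\}}\ \max_{0\le t\le1}\ [z^k]\,F^2\bigl(tY+(1-t)Y_r\bigr)^2 .
\]

\begin{theorem}\label{main}
There is a $k_0$ such that for every $k\ge k_0$, the maximum number of paths of length $k$ in an $n$-vertex outerplanar graph is $c_kn^2+o(n^2)$. Moreover, as $k\to\infty$,
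\[
c_k=\left(\frac{75}{1024\sqrt\pi}+o(1)\right)\frac{4^k}{k^{3/2}}.
\]
\end{theorem}

Some restriction on $k$ is necessary: $c_4=1/2$, while a vertex joined to a path already gives about $4n^2$ paths of length $4$. We do not compute $k_0$, and the lengths $5\le k<k_0$ remain open.

The construction starts from a deeply triangulated polygon with a central vertex. We select many well separated vertices at distance one or two from the center, and join each of them to all vertices of a new long path. In Section~\ref{reduction} we state a reduction to a weighted problem (Lemma~\ref{red}) and the solution of that problem (Theorem~\ref{opt}). Section~\ref{two} contains estimates used for both. They are proved in Sections~\ref{redproof} and~\ref{optproof}, respectively.

\section{Reduction lemma}\label{reduction}

The \emph{Farey graph} $\FF$ is obtained from a triangle by gluing a new triangle to every edge that lies in only one triangle, and repeating this forever. Its finite subgraphs are exactly the outerplanar graphs. The neighbors of any vertex form a two-way infinite path. Every edge $ab$ splits $\FF$ into two \emph{halves}, which share only this edge and its ends. We write $d(u,v)$ for distance in $\FF$.

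Let $Q_{uv}$ be the generating function of the $u$--$v$ paths of $\FF$ by length, with $Q_{uu}=1$. A \emph{weighting} is a finitely supported function $x:V(\FF)\to[0,1]$ with sum $1$. Let
\[
\beta(k)=\sup_x\ \sum_{u,v}x(u)x(v)\,[z^k]F^2Q_{uv},
\]
where the sum is over ordered pairs. The next lemma plays the role that the reduction lemmas of Cox and Martin~\cite{CM} play for planar graphs.

\begin{lemma}\label{red}
For all sufficiently large $k$, the maximum number of paths of length $k$ in an $n$-vertex outerplanar graph is $\frac12\beta(k)n^2+o(n^2)$.
\end{lemma}

Put $\kappa_k=[z^k]C$. This is a Catalan number, and $\kappa_k\sim4^{k-1}/(\sqrt\pi k^{3/2})$. Theorem~\ref{main} follows from Lemma~\ref{red} and the next result.

\begin{theorem}\label{opt}
For all sufficiently large $k$ we have $\beta(k)=2c_k$. Moreover,
\[
\beta(k)=\left(\frac{27}8+o(1)\right)\left(\frac5{12}\right)^2\kappa_k .
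\]
\end{theorem}

\section{Paths between two vertices}\label{two}

The paths joining the ends of an edge within one of its halves have generating function $C$, because $C=z+C^2$. (The connection with Catalan numbers is due to Matolcsi and Nagy~\cite{MN}.) Hence $Q_{uv}=2C-z=Y$ for adjacent vertices.

If $d(u,v)\ge2$, the shortest chain of triangles from $u$ to $v$ forms a triangulated polygon, the \emph{strip} of $u$ and $v$. A $u$--$v$ path can leave the strip only at one end of a boundary edge, and must then return at the other end. Thus $Q_{uv}$ is a sum over the $u$--$v$ paths of the strip, in which boundary edges contribute a factor $C$ and chords a factor $z$. In particular it is a polynomial in $z$ and $C$ with nonnegative coefficients. Every chord meets a fixed shortest $u$--$v$ path, so its degree in $z$ is at most $2d(u,v)$.

Let $u=w_0,w_1,\dots,w_r=b$ be consecutive neighbors of a vertex $a$. Consider the paths starting at $u$ in the half of $ab$ containing $u$. Let $A_r$ count those that end at $a$ and avoid $b$, let $S_r$ count all those ending at $a$, and let $T_r$ count those ending at $b$. Using $z=C(1-C)$ we get
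\begin{gather*}
A_r=C+z\sum_{i=1}^{r-1}C^i=Y-C^{r+1},\qquad S_r=A_r+zC^r=Y-C^{r+2},\\
T_r=C^r+\sum_{j=1}^rA_jzC^{r-j}=C^r+C(1-C^r)Y-rzC^{r+1}.
\end{gather*}
Consequently $Q_{ub}=T_r+C^2A_r=Y_r$. In particular $Y_1=Y$, and if $d(u,v)=2$ then $Q_{uv}=Y_r$ for some $r\ge2$.

For a polynomial $f$ in $z$ and $C$, let $\bar f$ be its value and $\partial f$ its partial derivative in $C$, both at $(z,C)=(\frac14,\frac12)$. Write $\pair f=(\bar f,\partial f)$. Since $\pair{z-C+C^2}=(0,0)$, this pair depends only on the power series $f$. Write $f\preceq g$ if $\pair f\le\pair g$ in both coordinates. This order is preserved under multiplication by any $h\succeq0$. We have $\pair Y=(\frac34,2)$ and
\[
\partial (Y^j)=2j\left(\tfrac34\right)^{j-1}\le\tfrac{27}8,
\]
with equality exactly for $j=3,4$. For $f\succeq0$ define
\[
\|f\|=\inf\Bigl\{\sum_{j\ge0}\lambda_j:\ \lambda_j\ge0,\ f\preceq\sum_{j\ge0}\lambda_jY^j\Bigr\},\qquad |f|=\bar f+\frac{\partial f}{100},
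\]
where the sums are finite. Both quantities are monotone, subadditive and submultiplicative, and $\partial f\le\frac{27}8\|f\|$.

\begin{lemma}\label{pairs}
The following hold for all vertices $u,v$ of $\FF$.
\begin{enumerate}
\item[(i)] $\|Q_{uv}\|\le1$, and the inequality is strict if $d(u,v)\ge2$.
\item[(ii)] $|Q_{uv}|\le2\cdot0.9^{d(u,v)}$.
\item[(iii)] If $d(u,v)\notin\{3,4\}$, then $\partial Q_{uv}\le\theta$ for an absolute constant $\theta<\frac{27}8$. If $d(u,v)\le2$, then $\partial Q_{uv}\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction on the number of chords of the strip. If $d(u,v)\le1$ or there is just one chord, then $Q_{uv}$ is $1$, $Y$ or $Y_2$. Both claims hold, since $\pair{Y_2}=(\frac58,\frac52)=\pair{\frac5{12}Y+\frac59Y^2}$.

Otherwise let $a$ be the common end of the first two chords. Let $aw_1,\dots,aw_r$ be all the chords at $a$ in order, and put $b=w_r$. Let $J$ be the part of the strip beyond $ab$, without the edge $ab$. The vertex $a$ has only one neighbor in $J$. With the same factors $C$ and $z$ as before, let $f_1$ count the $a$--$v$ paths of $J$ avoiding $b$, let $f_2$ count those through $b$, and let $f_3$ count the $b$--$v$ paths of $J$. Then
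\[
Q_{uv}=S_rf_1+A_rf_2+T_rf_3,\qquad Q_{av}=f_1+f_2+Cf_3,\qquad Q_{bv}=Cf_1+f_3 .
\]
Therefore
\begin{equation}\label{rec}
Q_{uv}\preceq gQ_{av}+hQ_{bv}
\end{equation}
whenever $A_r\preceq g$, $S_r\preceq g+Ch$ and $T_r\preceq Cg+h$. We choose $g$ and $h$ as follows.

\medskip\noindent\textbf{Case 1:} $r=2$. Take $g=\frac58Y+\frac5{32}$ and $h=g/4$. Then
\[
\pair{A_2}=\pair g=(\tfrac58,\tfrac54),\quad \pair{T_2}=\pair{Cg+h}=(\tfrac{15}{32},\tfrac{25}{16}),\quad \pair{S_2}=(\tfrac{11}{16},\tfrac32)\le(\tfrac{45}{64},\tfrac{25}{16})=\pair{g+Ch}.
\]

\noindent\textbf{Case 2:} $r\ge3$. Take $g=(1-(r+2)2^{-r-2})Y+(3r+2)2^{-r-4}$ and $h=2^{-r}(\frac14Y+\frac3{16})$. Then $\pair g=\pair{S_r}\ge\pair{A_r}$. Also $T_r-CS_r=C^r(1-C^2-rzC)$, so
\[
\pair{T_r-CS_r}=2^{-r}\left(\tfrac{6-r}8,\,-\tfrac{(r-1)(r-4)}4\right)\le2^{-r}\left(\tfrac38,\tfrac12\right)=\pair h .
\]

In both cases $g,h\succeq0$, and the explicit coefficients give
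\[
g\preceq Y,\qquad \|h\|\le2^{-r},\qquad \|g\|+\|h\|\le1-2^{-r-4},\qquad |g|+|h|\le0.81 .
\]
Since $d(u,a)=1$ and $d(u,b)\le2$, claims (i) and (ii) follow from~\eqref{rec}.

For (iii), note first that $\partial Y_r=3-2^{-r-2}(r^2-3r+10)<3$. This deals with $d(u,v)\le2$. For $0\le j\le5$ let $\theta_j$ be the supremum of $\partial(Y^jQ_{uv})$ over pairs with $d(u,v)\ge5-j$. We show $\theta_j<\frac{27}8$ by downward induction. By (i), $\theta_5\le\partial(Y^5)=\frac{405}{128}$. Let $j\le4$. An adjacent pair occurs only for $j=4$ and gives $\frac{405}{128}$. A strip with one chord gives at most $\frac{35}{36}\cdot\frac{27}8$. For every other pair, \eqref{rec} yields
\[
\partial(Y^jQ_{uv})\le\min\left\{\tfrac{27}8(1-2^{-r-4}),\ \theta_{j+1}+\tfrac{27}8\,2^{-r}\right\},
\]
and the supremum of the right side over $r$ is less than $\frac{27}8$. Take $\theta=\max\{3,\theta_0\}$.
\end{proof}

We now pass to coefficients. By Lagrange inversion, for $1\le j\le m$,
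\begin{equation}\label{ballot}
[z^m]C^j=\frac jm\binom{2m-j-1}{m-1}=j\kappa_m\prod_{i=1}^{j-1}\frac{m-i}{2m-1-i}\le j2^{1-j}\kappa_m .
\end{equation}
Suppose the polynomial $f$ has nonnegative coefficients, is divisible by $C$, and has degree at most $D$ in $z$. Then
\begin{equation}\label{coef}
[z^m]f\le\partial f\cdot\max_{0\le j\le D}4^j\kappa_{m-j},
\end{equation}
where $\kappa_m=0$ for $m\le0$. The ratio $4^j\kappa_{k-j}/\kappa_k$ is $O((1+j)^{3/2})$ uniformly, and tends to $1$ for fixed $j$.

\begin{lemma}\label{uniform}
There is a sequence $\varepsilon_k\to0$ such that for all $u,v$ and all $i\ge0$,
\[
[z^{k-i}]Q_{uv}\le\left(4^{-i}\partial Q_{uv}+2^{-i}\varepsilon_k\right)\kappa_k .
\]
\end{lemma}

\begin{proof}
For $u=v$ this holds because $2^k/\kappa_k\to0$. Otherwise put $d=d(u,v)$. By~\eqref{coef} it suffices to show that
\[
2^{-i}\,\partial Q_{uv}\,\max_{j\le2d}\left|4^{i+j}\kappa_{k-i-j}/\kappa_k-1\right|
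\]
tends to zero uniformly. It does so when $i+d$ is bounded. By Lemma~\ref{pairs}(ii) it is always $O(2^{-i}0.9^d(1+i+2d)^{3/2})$, which is small when $i+d$ is large.
\end{proof}

\section{Proof of Theorem~\ref{opt}}\label{optproof}

\begin{proof}
In this section $o(1)$ refers to $k\to\infty$ and is uniform in all other choices. Noting that $F(\frac14)=\frac5{12}$, put
\[
\Lambda(f)=\frac{[z^k]F^2f}{(5/12)^2\kappa_k}.
\]
By~\eqref{ballot} and dominated convergence, $\Lambda(f)\to\partial f$ for each fixed polynomial $f$. For polynomials as in~\eqref{coef} with bounded $D$, we have $\Lambda(f)\le(1+o(1))\partial f$. Lemma~\ref{uniform} gives
\begin{equation}\label{upper}
\Lambda(Q_{uv})\le\partial Q_{uv}+o(1)\le\tfrac{27}8+o(1).
\end{equation}

We begin with the lower bound. Fix $r$, $t$ and a vertex $p$. Choose $2N$ neighbors of $p$, more than $2k+2$ apart along the path of neighbors. Give $N$ of them weight $t/N$. For each of the others, give weight $(1-t)/N$ to a neighbor $u$ of it with $Q_{pu}=Y_r$. Paths of length at most $k$ from two distinct weighted vertices to $p$ meet only in $p$, so they can be concatenated. Letting $N\to\infty$ gives $\beta(k)\ge2c_k$. Since $Y_k\equiv Y^2\pmod{z^k}$, we also have $2c_k\ge[z^k]F^2Y^4$. Together with~\eqref{upper}, this proves the asymptotic formula for $\beta(k)$.

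For the upper bound, let $x$ maximize $\sum x(u)x(v)\Lambda(Q_{uv})$ among the weightings supported on a finite set, and let $\mu$ be the maximum. We may assume the set is so large that $\mu\ge\frac{27}8-o(1)$. Moving a little weight between two vertices of the support cannot increase the sum. Hence the partial derivatives on the support are equal, and
\begin{equation}\label{kkt}
\sum_vx(v)\Lambda(Q_{uv})=\mu\qquad\text{whenever }x(u)>0 .
\end{equation}
This is the weight-shifting argument of Motzkin and Straus~\cite{MS}; Lv \emph{et al.}~\cite[Lemma~2]{Lv} use it in this form for cycles.

By \eqref{upper}, \eqref{kkt} and Lemma~\ref{pairs}(iii), there is an $\eta=o(1)$ such that for every $u$ in the support, the vertices $v$ with $d(u,v)\notin\{3,4\}$ have total weight at most $\eta$. In particular, every closed neighborhood in $\FF$ has weight at most $\eta$.

\begin{lemma}\label{center}
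For large $k$, there is a vertex $p$ at distance one or two from every vertex of the support.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{center}]
Taking a centroid in the tree of triangles, we find a triangle whose removal leaves components of weight at most $\frac12$. Choose $u,v$ independently according to $x$. With probability at least $\frac12-7\eta$ they lie in different components, are at distance at least two from the triangle, and satisfy $d(u,v)\le4$. Then both are at distance exactly two from the same vertex of the triangle. So for one of its vertices $p$, the set $Z=\{v:d(p,v)=2\}$ has weight at least $\frac13$.

It follows that $p$ is not in the support. Suppose that $d(p,u)\ge3$. A path of length at most four from $u$ to $v\in Z$ avoids $p$. Every neighbor of $p$ is a cut vertex of $\FF-p$, so $v$ is adjacent to one of ten consecutive neighbors of $p$ determined by $u$. Hence weight at least $\frac13-10\eta>\eta$ lies at distance at least five from $u$, and $u$ is not in the support.
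\end{proof}

Let $(p_i)_{i\in\mathbb Z}$ be the neighbors of $p$ in order. For $u$ in the support, define $i(u)$ by $u=p_{i(u)}$ if $d(p,u)=1$. Otherwise choose $i(u)$ so that $p_{i(u)}$ is adjacent to $u$. Let $m_i\le\eta$ be the total weight of the vertices with $i(u)=i$. Write $Q_{pu}=Y_{r(u)}$, and set
\[
\Delta(u,v)=\Lambda(Q_{uv})-\Lambda(Y_{r(u)}Y_{r(v)}).
\]
The $u$--$v$ paths through $p$ are bounded coefficientwise by $Y_{r(u)}Y_{r(v)}$. If $i=i(u)$ and $j=i(v)\ge i+3$, then those avoiding $p$ visit $p_{i+1},\dots,p_{j-1}$ in order, so they are bounded by $Q_{up_{i+1}}C^{j-i-2}Q_{p_{j-1}v}$. This polynomial has degree at most $8$ in $z$ and derivative $O((j-i)2^{i-j})$. Thus, for an absolute constant $K$ and all $u,v$ in the support,
\begin{equation}\label{decay}
\Delta(u,v)\le K\left(\tfrac34\right)^{|i(u)-i(v)|}.
\end{equation}

Now \eqref{kkt} and \eqref{decay} give $\mu\le\frac{27}8\|Y_{r(u)}\|+O(\eta)+o(1)$. By Lemma~\ref{pairs}(i), either $r(u)=1$ or $r(u)\ge r_0$, where $r_0\le k$ tends to infinity with $k$. For $r\ge2s$, counting paths through the common neighbor shows that $Y_r\ge A_s^2$ coefficientwise. Also $\pair{A_s}\to\pair Y$ as $s\to\infty$. Therefore
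\[
\Lambda(Y_{r(u)}Y_{r(v)})\ge
\begin{cases}3-o(1)&\text{if }r(u)=r(v)=1,\\ \frac{27}8-o(1)&\text{otherwise.}\end{cases}
\]
Comparing with \eqref{upper} and Lemma~\ref{pairs}(iii), we always have $\Delta(u,v)\le o(1)$. If $i(u)=i(v)$, we even have $\Delta(u,v)\le-\frac14$: here $d(u,v)\le2$, and $r(u)=r(v)=1$ forces $u=v$. Using $2m_im_j\le m_i^2+m_j^2$, we obtain
\[
\sum_{u,v}x(u)x(v)\Delta(u,v)\le-\frac14\sum_im_i^2+\sum_{i\ne j}m_im_j\min\left\{o(1),K\left(\tfrac34\right)^{|i-j|}\right\}\le0
\]
for large $k$. Indices $r>k$ can be replaced by $k$ without changing the relevant coefficient. Hence
\begin{equation}\label{simplex}
\mu\le\max_t\ \Lambda\Bigl(\bigl(\textstyle\sum_rt_rY_r\bigr)^2\Bigr),
\end{equation}
where $t$ ranges over probability vectors indexed by $\{1\}\cup\{r_0,\dots,k\}$.

Let $t$ attain this maximum and put $W=F^2\sum_st_sY_s$. We claim that $t_r=0$ for $r_0\le r\le k/2$. Since $Y_s\ge zC$ coefficientwise, we have $\kappa_{m-3}\le[z^m]W=O(\kappa_m)$. So $[z^4]W\ge1$, and $[z^m]W=O([z^{m-2}]W)$ for $m\ge6$. For $m\le5$, formula~\eqref{ballot} and $r\le k/2$ give $[z^{k-m}]C^r=O([z^{k-6}]C^r)$. It follows that $[z^k]WC^r=O([z^{k-2}]WC^r)$, with an absolute constant. As $r\ge r_0\to\infty$,
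\[
[z^k]W(Y_r-Y_k)=[z^k]W(Y_r-Y^2)\le[z^k]WC^r-r[z^{k-2}]WC^r<0 .
\]
Moving weight from $r$ to $k$ would therefore improve $t$, which proves the claim.

Finally, $(Y_r-Y^2)(Y_s-Y^2)$ is divisible by $z^{k+1}$ when $r,s>k/2$. For fixed $t_1$, the expression in~\eqref{simplex} is thus affine in $(t_r)_{r>k/2}$, and we may concentrate this weight on a single index. This gives $\beta(k)\le2c_k$.
\end{proof}

\section{Proof of Lemma~\ref{red}}\label{redproof}

\begin{proof}
Given a weighting $x$, take a finite subgraph $G_0$ of $\FF$ containing all paths of length at most $k$ between vertices of the support. Join each $u$ in the support to all vertices of a new path on $x(u)n-O(1)$ vertices. The result is outerplanar, since all its blocks are. For $1\le i\le k$, there are $x(u)n[z^i]F-O(1)$ paths of length $i$ from $u$ into its new vertices. Joining two such paths by a possibly trivial path of $G_0$, we get at least
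\[
\frac{n^2}2\sum_{u,v}x(u)x(v)[z^k]F^2Q_{uv}-O(n)
\]
paths of length $k$. This proves the lower bound.

For the upper bound, let $G\subseteq\FF$ be a triangulated $n$-gon with $n$ large, and let $n'$ be the number of its vertices of degree other than $3$. Let $L$ be a large absolute constant, chosen below. We cut $G$ into \emph{pieces} along $q=O(n'/L+\sqrt n)$ chords, and let $X$ be the set of their ends. We require that
\begin{itemize}
\item each piece has at most $\sqrt n$ vertices outside $X$, of which at most $L$ have degree other than $3$;
\item each piece is a triangle or has at most two cut chords on its boundary.
\end{itemize}
To achieve this, give every vertex load $1/\sqrt n$, plus $1/L$ if its degree is not $3$, and assign it to a triangle containing it. Root the dual tree at a leaf, and repeatedly cut off a minimal subtree of load at least $\frac13$. Every part has load at most $1$. Then also cut around each branching node of the subtree spanned by the cuts. This at most quadruples their number.

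From now on the \emph{weight} of a path of length $i$ is $4^{-i}$. A \emph{stopping family} for $u$ is a set of paths of $G$ starting at $u$, with no non-final vertex in $X$, that contains an initial segment of every path from $u$ to $X$. Let $\phi(u)$ be the least total weight of a stopping family. The trivial path shows that $\phi(u)\le1$. By concatenation, any stopping family $\mathcal P$ for $u$ satisfies
\begin{equation}\label{stop}
\phi(u)\le\sum_{P\in\mathcal P}4^{-|E(P)|}\phi(\text{last vertex of }P).
\end{equation}

A \emph{lobe} with \emph{base} $ab\in E(G)$ is the part of $G$ in one half of $ab$. Its vertices other than $a,b$ are \emph{inner}. The lobe is \emph{empty} if it has no inner vertices, and \emph{free} if none of them is in $X$. Let $y$ be the total weight of its $a$--$b$ paths. Then $\frac14\le y\le\frac12$, and $y\ge\frac5{16}$ for a nonempty lobe. Let $\Phi$ be the total weight of the paths that start at an inner vertex and end on first reaching $\{a,b\}$.

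\begin{lemma}\label{lobe}
A lobe with $s\ge1$ inner vertices satisfies $\Phi\le\frac s2-2(y-\frac5{16})\le\frac s2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lobe}]
We show by induction that $\Theta=\Phi+2y-s/2\le\frac58$. Equality holds for $s=1$. Let $abc$ be the triangle on the base, and use the indices $1,2$ for the lobes on $ac$ and $cb$. Then $y=\frac14+y_1y_2$, and the paths starting at $c$ contribute $y_1+y_2\le1$ to $\Phi$. So continuing a path counted by $\Phi_i$ from $c$ does not increase its contribution.

Suppose lobe $1$ is nonempty, with triangle $acc'$ on its base. The one-edge path $c'c$ can continue to $a$ only along $ca$, so its weight is multiplied by just $\frac14+y_2$. The same holds for lobe $2$. Hence
\[
\Phi\le y_1+y_2+\sum_{i\text{ nonempty}}\left(\Phi_i-\tfrac14\left(\tfrac34-y_{3-i}\right)\right).
\]
If only one lobe, say the first, is nonempty, induction gives $\Theta\le\frac34-\frac{y_1}2\le\frac58$. If both are, it gives $\Theta\le\frac{19}{32}+2(y_1-\frac38)(y_2-\frac38)\le\frac58$.
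\end{proof}

The next lemma says that, up to an error $O(q)$, an average of $\frac5{12}$ for $\phi$ can be sustained only by vertices of degree $3$. Put $\delta=10^{-3}$.

\begin{lemma}\label{excess}
There is a set $R$ of vertices of degree $3$, disjoint from $X$, such that
\[
\sum_{u\in R}\max\left\{\phi(u)-\tfrac5{12},0\right\}+\sum_{u\notin R}\left(\phi(u)-\tfrac5{12}+\delta\right)=O(q),
\]
where the implied constant is absolute and does not depend on $L$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{excess}]
Call the term of $u$ its \emph{excess}; it is at most $1$. It suffices to bound by a constant the excess of the vertices outside $X$ in each piece. Vertices are put into $R$ only when Step~2 is applied.

\medskip\noindent\textbf{Step 1:} If both base vertices of a free lobe have $\phi\le\frac{13}{16}$, then its inner vertices have total excess at most $0$. This follows from~\eqref{stop} and Lemma~\ref{lobe}, because $\frac{13}{32}+\delta<\frac5{12}$.

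\medskip\noindent\textbf{Step 2:} A \emph{fan} consists of a center $h$, consecutive neighbors $w_0,\dots,w_r$ of $h$ forming its \emph{rim}, and the lobes on the edges $w_{i-1}w_i$ facing away from $h$. Suppose that only $h,w_0,w_r$ may belong to $X$. The \emph{body} of the fan consists of $w_1,\dots,w_{r-1}$ and the inner vertices of the lobes with $11\le i\le r-10$. Put $w_j$, for $0<j<r$, into $R$ if both lobes at $w_j$ are empty. We claim that the body has excess at most $9$.

We stop paths when they reach $\{h,w_0,w_r\}$. Let $y_i$ belong to the lobe on $w_{i-1}w_i$, and put $y_i=\frac14$ for other integers $i$. For an interval $I$ of integers let $y_I=\prod_{i\in I}y_i$. Then
\[
\phi(w_j)\le\psi_j+2^{-j}+2^{j-r},\qquad \psi_j=\frac14\Bigl(1+\sum_{\max I=j}y_I+\sum_{\min I=j+1}y_I\Bigr)\ge\frac5{12}.
\]
Telescoping gives $y_I-4^{-|I|}\le\sum_{i\in I}(y_i-\frac14)2^{\min I-i}4^{i-\max I}$, and hence
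\[
\sum_j\left(\psi_j-\tfrac5{12}\right)\le\frac43\sum_i\left(y_i-\tfrac14\right).
\]
So the excess of $w_1,\dots,w_{r-1}$ is at most $2$, plus a charge of $\frac43(y-\frac14)+2\delta$ for each nonempty lobe. The at most $20$ lobes outside the body are charged less than $7$ in total.

Consider a lobe of the body with $s\ge1$ inner vertices. Once a path reaches the base, its continuations to $h$ weigh at most $\frac12+\frac y2$, and those to $w_0$ or $w_r$ at most $2^{-9}$. Put $\tau=y-\frac5{16}$. By Lemma~\ref{lobe},
\[
\frac{1+y}2\,\Phi+\frac43\Bigl(y-\frac14\Bigr)\le\frac{21}{64}s+\frac1{12}+\frac{\tau s}4+\frac\tau{48}\le\frac{79}{192}s .
\]
The last inequality uses $\tau=0$ for $s=1$, $\tau=\frac1{64}$ for $s=2$, and $\tau\le\frac3{16}$ for $s\ge3$. The excess of the lobe plus its charge is therefore at most $(-\frac1{192}+2^{-10}+3\delta)s<0$. This proves the claim.

\medskip\noindent\textbf{Step 3:} The inner vertices of any free lobe have excess $O(1)$. Define the \emph{depth} of an inner vertex as the number of triangles in the shortest chain from it to the base. If $u$ has depth at least three, stop its paths on the edge through which this chain leaves its third triangle. There are two possible shapes. By the formulas of Section~\ref{two}, the total weight is at most $\bar A_3+\frac18=\frac{13}{16}$ or $\bar T_2+\frac12\bar A_2=\frac{25}{32}$, respectively. Thus $\phi(u)\le\frac{13}{16}$.

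At most seven inner vertices have depth at most three. The rest lie in at most eight lobes, each with a base $hw_0$ where $w_0$ has depth three. Regard such a lobe as a fan with center $h$. Step~2 applies to its body, Step~1 to its remaining lobes, and only $w_r$ is left over.

\medskip\noindent\textbf{Step 4:} A piece with one cut chord is a free lobe, and a triangle has bounded excess. Consider a piece with two cut chords. Each triangle of the chain between them is entered and left through edges with a common vertex. Grouping the triangles by this vertex splits the piece into a sequence of fans as in Step~2. By Steps~2 and~3, the first and last $100$ fans have total excess $O(1)$.

Consecutive fans share a separating edge, which joins their centers, and nonconsecutive such edges are disjoint. So the centers and rim vertices of all other fans are at distance at least $48$ from the at most four vertices of $X$ in the piece. By Lemma~\ref{pairs}(ii) they have $\phi\le8\cdot0.9^{48}<\frac25$. Their excess is negative, and Step~1 applies to the lobes of these fans.
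\end{proof}

We now choose a stopping family for each vertex. Call a vertex \emph{special} if it is in $X$ or its degree is not $3$. There are at most $N=n-|R|$ special vertices. Let $\ell(u)$ be the distance along the outer cycle from $u$ to the nearest special vertex. Put
\[
H=\{u\in R:\ell(u)>10\},\qquad m=n-|H|,
\]
so that $N\le m\le21N$.

A vertex $u$ of degree $3$ lies on one chord $uh(u)$, and consecutive vertices of degree $3$ on the outer cycle have the same $h(u)$. For $u\in H$, take the paths that follow the outer cycle for fewer than $\ell(u)$ steps and then move to $h(u)$. Call these paths \emph{regular}; their generating function is at most $F$ coefficientwise. Adding the two paths of length $\ell(u)$ along the outer cycle gives a stopping family. For $u\notin H$, take a stopping family of weight $\phi(u)$. Let $E(z)$ count all non-regular members of all these families by length.

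Choose $L$ so large that the bound in Lemma~\ref{excess} is at most $\delta n'/4+O(\sqrt n)$. Since $n'\le N$, we get
\begin{equation}\label{Equarter}
E(\tfrac14)\le\tfrac5{12}m-\tfrac34\delta N+4N\sum_{\ell>10}4^{-\ell}+O(\sqrt n)\le\left(\tfrac5{12}-\tfrac\delta{42}\right)m+O(\sqrt n).
\end{equation}
We also have
\begin{equation}\label{Ehalf}
E(\tfrac12)=O(m),
\end{equation}
with a constant independent of $k$. Indeed, the vertices of $H$ contribute at most $4N$. For $u\notin H$, every member of a minimum stopping family ends at a special vertex, since otherwise its at most three one-edge extensions would weigh less. If $u\notin X$, the piece of $u$ has at most $L+4$ special vertices. Between two given vertices, there are at most four paths of each length whose internal vertices have degree $3$. This is because such a path follows the outer cycle, except possibly for one of its two end edges. So each $u\notin H$ contributes an amount bounded in terms of $L$, proving~\eqref{Ehalf}.

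Finally, we count paths of length $k$ with ordered ends $u,v$. At most $n^{3/2}$ pairs lie in a common component of $G-X$, and they account for $O_k(n^{3/2})$ paths. Every other path meets $X$. It therefore consists of a member of the family of $u$, a possibly trivial path of $\FF$, and a reversed member of the family of $v$. The paths for which both members are regular number at most
\[
\sum_{u,v\in H}[z^k]F^2Q_{h(u)h(v)}\le\beta(k)|H|^2 .
\]
Put $B(z)=2|H|F(z)E(z)+E(z)^2$. By Lemmas~\ref{pairs} and~\ref{uniform}, the remaining paths number at most $\bigl(\frac{27}8B(\frac14)+\varepsilon_kB(\frac12)\bigr)\kappa_k$. By \eqref{Equarter} and \eqref{Ehalf}, this is at most
\[
\left(\frac{27}8\cdot\frac5{12}\left(\frac5{12}-\frac\delta{42}\right)+O(\varepsilon_k)\right)\kappa_k\,\bigl(2|H|m+m^2\bigr)+O_k(n^{3/2}).
\]
By Theorem~\ref{opt}, the coefficient of $2|H|m+m^2$ is less than $\beta(k)$ once $k$ exceeds an absolute constant. Since $|H|+m=n$ and every path was counted in both directions, $G$ has at most $\frac12\beta(k)n^2+O_k(n^{3/2})$ paths of length $k$.
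\end{proof}

\end{document}
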